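\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Jul}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rat}{Rat}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform equidistribution and compactness]{Uniform equidistribution and compactness in rational and quasiregular moduli spaces}
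\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equidistribution and mixing for rational maps of degree $d$ are exponentially fast with constants that depend only on $d$. For Lipschitz observables, the preimages of any Julia point, the pullbacks of spherical area, and the periodic points all converge to the equilibrium measure with error at most $C_d(1-c/d)^k$, where $c>0$ is absolute. For preimages and for mixing, the order $1/d$ of the exponent is optimal. The estimates for preimages, volume and mixing extend to uniformly quasiregular maps of $S^n$, with constants depending only on the dimension, dilatation and degree. We also show that in every dimension the equilibrium measures of a degenerating sequence have purely atomic limits, and that the Sobolev mixing constant is proper on moduli space. This answers a question of Fletcher and Krishtal for spheres. The main tool is a strict inequality for the growth of conformal capacity under pullback.
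\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages and the periodic points of a rational map of degree $d\ge2$ equidistribute towards its equilibrium measure \cite{Bro65,FLM83,Lyu83}. For each fixed map the convergence is exponentially fast, and so is the decay of correlations \cite{DO07,DS06,GV25}. We ask whether the constants in these estimates depend on the map at all.

Fletcher and Krishtal \cite{FK26} answered this question for observables measured by their Dirichlet energy. The optimal prefactor is then a proper function on moduli space, so it blows up along every degenerating family. They raised the problem of extending this compactness criterion to uniformly quasiregular maps in higher dimensions, where the necessary degeneration theory was missing.

We show that for Lipschitz observables the dependence on the map disappears. One constant and one exponential rate serve all maps of a given degree, however degenerate, and in all M\"obius coordinates. We also supply the higher-dimensional degeneration theory and prove the compactness criterion on every sphere.

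\subsection{Uniformity for rational maps}

We give $S^n$ the chordal distance and its normalized volume $m$. Observables are real-valued, and $\Lip(\varphi)$ is the chordal Lipschitz constant. We write $\mu=\mu_f$ for the equilibrium measure and $\Jul=\Jul_f$ for the Julia set. Preimages and periodic points are counted with multiplicity.

\begin{theorem}\label{thm:rational}
There are an absolute constant $c>0$ and, for each $d\ge2$, a constant $C_d$ with the following property. For every $f\in\Rat_d$, every $y\in\Jul_f$, every Lipschitz $\varphi$ and every $k\ge1$, each of the three averages
\begin{equation}\label{eq:three}
 \frac1{d^k}\sum_{f^k(z)=y}\varphi(z),\qquad
 \frac1{d^k}\int\varphi\,\dd\big((f^k)^*m\big),\qquad
 \frac1{d^k+1}\sum_{f^k(z)=z}\varphi(z)
\end{equation}
differs from $\mu_f(\varphi)$ by at most $C_d(1-c/d)^k\Lip(\varphi)$.
\end{theorem}

Some restriction on $y$ is needed, since a polynomial has a totally invariant point. For $d\ge3$, the ratio $1-c/d$ in the first estimate cannot be replaced by any number smaller than $1-2/d$; see Section~\ref{sec:examples}. Thus the uniform rate gets slower as the degree grows, although the rate for an individual map gets faster.

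\subsection{Uniformly quasiregular maps and their moduli}

Fix $n\ge2$, $K\ge1$ and $d\ge2$. Let $\Ucal=\Ucal(n,K,d)$ be the space of maps $f\colon S^n\to S^n$ of degree $d$ all of whose iterates are $K$-quasiregular, with the uniform topology. Then $\Ucal(2,1,d)=\Rat_d$. The equilibrium measure of $f\in\Ucal$ was constructed by Okuyama and Pankka \cite{OP14}. The normalized transfer operator is
\[
 \Lop\varphi(y)=\frac1d\sum_{f(x)=y}i(x,f)\varphi(x),
\]
where $i(x,f)$ is the local index.

\begin{theorem}\label{thm:main}
There are $C<\infty$ and $\theta<1$, depending only on $n,K,d$, such that for every $f\in\Ucal$, every Lipschitz $\varphi$ and every $k\ge0$,
\begin{align}
 \sup_{y\in\Jul_f}|\Lop^k\varphi(y)-\mu_f(\varphi)|&\le C\theta^k\Lip(\varphi),\label{eq:main-J}\\
 |m(\Lop^k\varphi)-\mu_f(\varphi)|&\le C\theta^k\Lip(\varphi).\label{eq:main-m}
\end{align}
For rational maps one may take $\theta=1-c/d$ with $c>0$ absolute.
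\end{theorem}

Because \eqref{eq:main-J} is a pointwise estimate, it controls large deviations as well as correlations.

\begin{corollary}\label{cor:mixing}
There are $C,c>0$ and $\theta<1$, depending only on $n,K,d$, such that for $f\in\Ucal$, $\Lip(\varphi)\le1$, $\psi\in L^1(\mu)$, $k\ge1$ and $t>0$,
\begin{gather}
 \Big|\int\varphi\,(\psi\circ f^k)\,\dd\mu-\mu(\varphi)\mu(\psi)\Big|\le C\theta^k\norm{\psi}_{L^1(\mu)},\label{eq:mixing}\\
 \mu\Big\{\Big|\frac1k\sum_{j<k}\varphi\circ f^j-\mu(\varphi)\Big|>t\Big\}\le2e^{-ckt^2}.\label{eq:deviation}
\end{gather}
\end{corollary}

Next we describe how the measures degenerate.

\begin{theorem}\label{thm:atomic}
If $f_j\in\Ucal$ has no uniformly convergent subsequence and $\mu_{f_j}\rightharpoonup\nu$, then $\nu$ is purely atomic.
\end{theorem}

Let $\Dcal=C(S^n)\cap W^{1,n}(S^n)$, and let $E_0(u)=\norm{\dd u}_{L^n(m)}$ be the round critical energy. Following \cite{FK26}, put
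\[
 A_f=\sup\big\{\norm{u-\mu_f(u)}_{L^1(\mu_f)}:u\in\Dcal,\ E_0(u)\le1\big\}.
\]
Using an invariant conformal structure in place of the round one changes $A_f$ by at most the ellipticity constant of that structure. Let $\mathcal M$ be the quotient of $\Ucal$ by orientation-preserving M\"obius conjugacy.

\begin{theorem}\label{thm:proper}
The function $A_f$ is continuous on $\mathcal M$ and has compact sublevel sets. Hence $A_f$ is bounded on a family in $\Ucal$ exactly when the family is relatively compact in $\mathcal M$. If $\Ucal$ is nonempty, $A_f$ attains its minimum.
\end{theorem}

For a fixed rational map, exponential equidistribution of preimages is proved by Drasin and Okuyama \cite{DO07}, and mixing for Sobolev observables by Dinh, Nguy\^en and Sibony \cite{DNS07,DS06}. Rates for periodic points are due to Favre and Rivera-Letelier \cite{FRL06} over number fields and to Gauthier and Vigny \cite{GV25} over $\C$. De Th\'elin, Dinh and Kaufmann \cite{DDK25} treat endomorphisms of projective spaces. The constants in these results depend on the map, as do those of \cite{FK26} in the quasiregular setting.

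The closest results that cover all of $\Rat_d$ are qualitative. DeMarco \cite{DeM05} and DeMarco and Faber \cite{DF14} described the limits of equilibrium measures, and for rational maps Theorem~\ref{thm:atomic} is \cite[Theorem A]{DF14}. Kiwi and Nie \cite{KN24} proved that $\mu_f$ extends continuously to the compactification of $\Rat_d$ on which all iterates extend. The second estimate of Theorem~\ref{thm:rational} is a quantitative form of that statement. For rational maps Theorem~\ref{thm:proper} is \cite[Theorem 1.1]{FK26}.

We do not determine the best value of $\theta$, and we do not treat manifolds other than spheres. The estimate for periodic points is proved only for rational maps.

\subsection{Examples and the proof of uniformity}

Taking the full preimage of a pair of sets under $f^k$ multiplies their conformal capacity by exactly $d^k$. This growth cancels the energy contraction of $\Lop^k$, so the contraction alone gives nothing uniform. We show that for a single pair of preimage components the growth is at most $(\sigma d)^k$, with $\sigma<1$, provided the capacity is small and both sets meet the Julia set. The gain comes from a topological fact: two such sets cannot both keep connected preimages for long. This is an archimedean counterpart of the decay of local degrees for non-archimedean maps without good reduction \cite{FRL10}. The energy identities are taken from \cite{DNS07,FK26}.

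Section~\ref{sec:energy} collects the facts about capacity and about limits of quasiregular maps. Section~\ref{sec:gap} proves the capacity inequality, and Section~\ref{sec:equi} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:mixing}. Section~\ref{sec:periodic} treats periodic points and completes the proof of Theorem~\ref{thm:rational}. Section~\ref{sec:moduli} proves Theorems~\ref{thm:atomic} and \ref{thm:proper}. The examples in Section~\ref{sec:examples} show the limits of the rate and of the class of observables.

\section{The critical energy and capacity}\label{sec:energy}

Unless stated otherwise, constants $c,C>0$ depend only on $n,K,d$. A \emph{domain} is a nonempty connected open set. A \emph{M\"obius coordinate} is a M\"obius map $z\colon S^n\to\R^n\cup\{\infty\}$. We refer to \cite{Ric93} for the basic theory of quasiregular maps.

\subsection{The invariant structure}

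Let $f\in\Ucal$. By \cite[Theorem 5.1]{IM96}, $f$ preserves a measurable conformal structure $G$. It is constructed as a circumcenter of structures whose distortion is bounded in terms of $K$. Hence $\Lambda^{-1}|\xi|\le|\xi|_G\le\Lambda|\xi|$ on covectors, with $\Lambda=\Lambda(n,K)$. For rational maps we take the round structure. Put $E(u)^n=\int|\dd u|_G^n\,\dd m$.

If $X$ is a domain, each component $X'$ of $f^{-k}X$ is mapped properly onto $X$, with a degree $e(X')\ge1$. These degrees add up to $d^k$. By \cite[Lemma 2.1]{FK26} and its proof, pullback and $\Lop$ preserve $\Dcal$, and
\begin{equation}\label{eq:energy}
 \int_{X'}|\dd(u\circ f^k)|_G^n\,\dd m=e(X')\int_X|\dd u|_G^n\,\dd m,
 \qquad E(\Lop^ku)^n\le d^{-k}E(u)^n.
\end{equation}
Since components map onto, \emph{if a domain has connected preimage, then so does every larger domain}. We use this repeatedly.

By \cite{OP14}, the measure $\mu$ is non-atomic and mixing, it satisfies $f^*\mu=d\mu$, and its support is the completely invariant set $\Jul$. In particular, for a ball $B$ and $j\ge1$,
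\begin{equation}\label{eq:notrap}
 f^j(B)\subset B\quad\Longrightarrow\quad\mu(B)\in\{0,1\}.
\end{equation}
We also use \cite[Lemma 3.1 and Proposition 3.3]{FK26}: if the Jacobian $J_f$ lies in $L^p(m)$, $p>1$, then
\begin{equation}\label{eq:telescope}
 |\mu(u)-m(\Lop^ku)|\le C(p)\norm{J_f/d-1}_{L^p(m)}\,d^{-k/n}E(u),\qquad u\in\Dcal.
\end{equation}
Such a $p$ always exists.

\subsection{Capacity}

For sets $X,Y\subset S^n$ define
\[
 \capa(X,Y)=\inf\{E(u)^n:u\in\Dcal,\ u|_X=0,\ u|_Y=1\}.
\]
Pulling test functions back, and pushing them forward by $\Lop^k$, we get from \eqref{eq:energy}
\begin{equation}\label{eq:cap-pullback}
 \capa(f^{-k}X,f^{-k}Y)=d^k\capa(X,Y).
\end{equation}
Up to a factor $\Lambda^n$, this capacity is the M\"obius invariant conformal capacity. So two standard estimates hold in every M\"obius coordinate, with constants depending only on $n$ and $K$. First,
\begin{equation}\label{eq:ring}
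 cT^{1-n}\le\capa\big(\{|z|<1\},\{|z|>e^T\}\big)\le CT^{1-n}.
\end{equation}
We call $T$ the \emph{length} of the ring between these balls. Second, if $X,Y$ are domains and $t\ge2$, the Loewner estimate \cite[Theorem 3.6]{HK98} gives
\begin{equation}\label{eq:loewner}
 \dist(X,Y)\le t\min\{\diam X,\diam Y\}\quad\Longrightarrow\quad\capa(X,Y)\ge c(\log t)^{1-n}.
\end{equation}
In particular, two domains of small capacity are separated by a round ring whose length tends to infinity as the capacity tends to zero.

\subsection{Limits of maps of bounded degree}

The next lemma is the familiar description of bubbling; see \cite{DeM05} for rational maps and \cite{PS19} for quasiregular maps. We include a proof of the form we need.

\begin{lemma}\label{lem:bubble}
Let $F_j\colon S^n\to S^n$ be $K$-quasiregular of degree $D$. Along a subsequence there are a finite set $H$, integers $d_h\ge1$ for $h\in H$, and a $K$-quasiregular map $g$, possibly constant, such that $F_j\to g$ locally uniformly off $H$ and
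\begin{equation}\label{eq:bubble}
 F_j^*\delta_{y_j}\rightharpoonup g^*\delta_y+\sum_{h\in H}d_h\delta_h
 \qquad\text{whenever }y_j\to y.
\end{equation}
If $g$ is constant, $y$ must differ from its value, and $g^*\delta_y=0$.
\end{lemma}

\begin{proof}
Assume that $F_j^*m\rightharpoonup\omega$, and let $H$ be the set of atoms of $\omega$ of mass at least $1/2$. Every other point has a neighborhood on which $F_j$ omits a set of volume at least $1/2$ for large $j$. The capacity inequality for quasiregular maps gives equicontinuity there, as in \cite[Section III.2]{Ric93}. So a subsequence converges off $H$ to a $K$-quasiregular map $g$. If $g$ is nonconstant its multiplicity is at most $D$, so the points of $H$ are removable.

Away from $H$, \eqref{eq:bubble} follows from the stability of topological degree. Let $B$ be a small ball about $h\in H$. Glue $F_j|_B$ to $g|_B$ along the geodesic homotopy between their boundary values. The resulting map of spheres has a degree $d_h$, and
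\[
 \deg(F_j,B,y)-\deg(g,B,y)=d_h
\]
for every $y$ off the track of the homotopy. This integer is bounded, so we may assume it is independent of $j$. It is unchanged when $B$ shrinks, once $j$ is large. For a given $y$ we can choose $B$ with $y\notin g(\partial B)$, and \eqref{eq:bubble} follows. Integration in $y$ gives $d_h=\omega(\{h\})>0$.
\end{proof}

Thus $\deg g+\sum d_h=D$, and $F_j\to g$ uniformly when $H$ is empty. If $g$ is nonconstant, \eqref{eq:bubble} says that $(F_j)_*\varphi\to g_*\varphi+\sum d_h\varphi(h)$ uniformly for every continuous $\varphi$.

\section{The capacity gap}\label{sec:gap}

We improve \eqref{eq:cap-pullback} for components of the preimages. Most of the work lies in showing that there is more than one component. Fix an integer $r=r(n,K)$ so large that $2^r$ exceeds two constants, depending only on $n$ and $K$, which arise below. Put
\[
 F=f^r,\qquad D=d^r,\qquad X^j=F^{-j}X.
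\]

\subsection{Connected preimages}

\begin{lemma}\label{lem:wander}
For each $q\ge1$ there is $T_0=T_0(n,K,d,q)$ with the following property. Let $X=\{|z|<1\}$ and $Y=\{|z|>e^T\}$, where $T\ge T_0$. Suppose that both meet $\Jul$ and that $X^q$ and $Y^q$ are connected. Then one of the balls $\{|z|<e^{T/4}\}$ and $\{|z|>e^{3T/4}\}$ is disjoint from its first $q$ preimages under $F$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\mu\{|z|\ge e^{T/2}\}\ge1/2$. Put $P=\{|z|<e^{T/4}\}$ and $Q=\{|z|>e^{T/3}\}$, and let $1\le j\le q$. The sets $P^j$ and $Q^j$ are connected. Also $Q^j$ meets $Q$. Otherwise $\mu(Q)=1/2$ and $Q^{2j}=Q$ up to a null set, contrary to mixing.

Suppose that $P^j$ meets $P$. From now on the roles of $P$ and $Q$ are symmetric. Rescale so that $P=\{|z|<1\}$ and $Q=\{|z|>e^{4S}\}$, where $S=T/48$. If $P^j\subset\{|z|<e^S\}$ and $Q^j\subset\{|z|>e^{3S}\}$, then \eqref{eq:cap-pullback} and \eqref{eq:ring} give $cD^j(4S)^{1-n}\le C(2S)^{1-n}$. This is false by the choice of $r$. So we may assume that $P^j$ contains a point with $|z|\ge e^S$.

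Put $R=\{|z|>e^{S/2}\}$ and $B=\{|z|\le e^S\}$. The set $R^j$ is connected and meets $Q$, and
\[
 \capa(P^j,R^j)\le CD^qS^{1-n}.
\]
If $R^j$ met $B$, then both $P^j$ and $R^j$ would have chordal diameter at least one in the coordinate $e^{-S}z$. For large $S$ this contradicts \eqref{eq:loewner}. Therefore $F^j(B)\subset S^n\setminus R\subset B$. But $0<\mu(B)<1$, because $P$ and $Q$ meet $\Jul$. This contradicts \eqref{eq:notrap}.
\end{proof}

\begin{proposition}\label{prop:disconnect}
There are $N\ge1$ and $\eps_0>0$, depending only on $n,K,d$, with the following property. If domains $X,Y$ meet $\Jul$ and $\capa(X,Y)<\eps_0$, then $f^{-N}X$ or $f^{-N}Y$ is disconnected. For rational maps, $N$ is an absolute constant.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of maps in $\Ucal$, with pairs of domains $X,Y$ meeting their Julia sets, such that $\capa(X,Y)\to0$ and $X^\ell,Y^\ell$ are connected, where $\ell\to\infty$ along the sequence. We suppress the index of the sequence. For rational maps we shall reach a contradiction using only $\ell=6$, which gives $N=6r$. In that case the indices $i,j,a,b$ below range over $\{0,1,2,3\}$.

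\emph{Step 1: the preimages shrink to points.} Enlarging the domains, we may assume that $X=\{|z|<1\}$ and $Y=\{|z|>e^T\}$ with $T\to\infty$. Apply Lemma~\ref{lem:wander} with $q$ tending slowly to infinity, or with $q=3$ in the rational case. After exchanging $X$ and $Y$ where necessary, the ball $\{|z|<e^{T/4}\}$ and its first $q$ preimages are pairwise disjoint. Put $W=\{|z|>e^{T/8}\}$, a domain that contains $Y$ and the complement of that ball. For fixed $i\ne j$, the sets $X^j$ and $W^j$ are eventually connected, and
\[
 X^i\subset W^j,\qquad\capa(X^j,W^j)=D^j\capa(X,W)\longrightarrow0.
\]
Conjugate so that $X^0,X^1,X^2$ contain three prescribed points $v_0,v_1,v_2$ at mutual distance at least one. Each $W^j$ contains two of them, so $\diam X^j\to0$ by \eqref{eq:loewner}. Along a diagonal subsequence, each $X^j$ shrinks to a point $v_j$.

\emph{Step 2: the points $v_j$ are distinct.} Suppose that $v_a=v_b$ with $a<b$. Choose $i<j\le2$ such that $v_i$ and $v_j$ differ from $v_a$. There are balls $P\supset X^a\cup X^b$ and $Q\supset X^i\cup X^j$ separated by rings of length tending to infinity. They meet $\Jul$. For $q=\max\{b-a,j-i\}$ the sets $P^q$ and $Q^q$ are connected, because $X^{a+q}$ and $X^{i+q}$ are. But $P^{b-a}\cap P\supset X^b$ and $Q^{j-i}\cap Q\supset X^j$. This contradicts Lemma~\ref{lem:wander}.

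\emph{Step 3: the maps converge.} Apply Lemma~\ref{lem:bubble} to the maps $F$. For $j=0,1,2$, all preimages of $v_j$ lie in $X^{j+1}$, so $F^*\delta_{v_j}\rightharpoonup D\delta_{v_{j+1}}$. Formula \eqref{eq:bubble} applies to at least two of these three values. Hence $H$ is contained in two different singletons, and is empty. So $F\to g$ uniformly, where $g\in\Ucal(n,K,D)$ and
\[
 g^{-1}(v_j)=\{v_{j+1}\}.
\]
A rational map of degree $D\ge2$ cannot have three totally ramified values. This ends the proof in the rational case.

\emph{Step 4: an attracting ball.} In general we have an infinite sequence $(v_j)$. We claim that there is $0<s<1/4$ such that
\begin{equation}\label{eq:contract}
 g\big(B(v_{j+1},3s)\big)\subset\overline B(v_j,s)\qquad\text{for all }j.
\end{equation}
In this step capacities refer to $g$, and a prime denotes the full preimage under $g$. Choose $\rho>0$ small enough that $g$ maps sets of diameter at most $2\rho$ to sets of diameter less than $1/4$. For $L\ge2$ and small $s$, put
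\[
 P=B(v_j,s/L),\qquad Q=S^n\setminus\overline B(v_j,s),\qquad Q_0=S^n\setminus\overline B(v_j,1/4).
\]
Each of these domains contains one of the points $v_i$, so it has connected preimage. The set $Q_0'$ misses $B(v_{j+1},\rho)$ and has diameter greater than $2\rho$.

Put $t=\rho\sqrt{s/L}$. If $P'\subset B(v_{j+1},t)$, then
\[
 cD\big(\log(L/s)\big)^{1-n}\le\capa(P',Q_0')\le C\big(\tfrac12\log(L/s)\big)^{1-n},
\]
with $c,C$ depending only on $n,K$. This is false by the choice of $r$. Since $v_{j+1}\in P'$, it follows that $\diam P'\ge t$. On the other hand, $\capa(P',Q')\le CD(\log L)^{1-n}$. Fix $L$ so large that \eqref{eq:loewner} then forces $\dist(P',Q')>\min\{\diam P',\diam Q'\}$. Next fix $s$ so small that $3s\le t\le\rho$. As $Q'\supset Q_0'$, we get $\dist(P',Q')>3s$. This proves \eqref{eq:contract}.

Choose $a<b$ with $\dist(v_a,v_b)<s/2$, and put $B=\overline B(v_b,2s)$. By \eqref{eq:contract}, $g^{b-a}(B)\subset B(v_b,3s/2)$. So eventually $F^{b-a}(B)\subset B$. The ball $B$ eventually contains $X^b$ and misses one of $X^0,X^1,X^2$. Thus $0<\mu(B)<1$, contrary to \eqref{eq:notrap}.
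\end{proof}

\subsection{The strict inequality}

A component that contains neither of the two given sets can be discarded from a test function. This saves a definite fraction of the energy. Put
\begin{equation}\label{eq:sigma}
 \sigma=\Big(1-\frac1{3^nd}\Big)^{1/N},\qquad\text{so that}\qquad\frac{17}{18}\le\sigma<1.
\end{equation}

\begin{theorem}\label{thm:gap}
Let $X,Y$ be domains meeting $\Jul$, and let $X',Y'$ be components of $f^{-k}X$ and $f^{-k}Y$. Then
\[
 \min\{1,\capa(X',Y')\}\le C(\sigma d)^k\capa(X,Y).
\]
\end{theorem}

\begin{proof}
Put $\eps_1=3^{-n}\eps_0$. We first show that
\begin{equation}\label{eq:onestep}
 \capa(X',Y')\le(\sigma d)^N\capa(X,Y)\qquad\text{if }k=N\text{ and }\capa(X,Y)<\eps_1.
\end{equation}
Let $u$ be a test function for $(X,Y)$ with $0\le u\le1$ and $E(u)^n<\eps_1$. Let $X_1$ be the component of $\{u<1/3\}$ containing $X$, and $Y_1$ the component of $\{u>2/3\}$ containing $Y$. Then $\capa(X_1,Y_1)<\eps_0$. By Proposition~\ref{prop:disconnect} and symmetry, we may assume that $f^{-N}X_1$ is disconnected.

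Let $j\le N$ be least such that $f^{-j}X_1$ is disconnected. Each component of $f^{-j}X_1$ maps onto the connected set $f^{-(j-1)}X_1$, so it has degree at least $d^{j-1}$ over $X_1$. Choose such a component that does not contain $f^{N-j}(X')$, and let $U$ be its preimage under $f^{N-j}$. Then $U$ is a union of components of $f^{-N}X_1$, of total degree at least $d^{N-1}$, and $U$ is disjoint from $X'$ and $Y'$.

Define $v=1/3$ on $U$ and $v=u\circ f^N$ elsewhere. Since $u\circ f^N=1/3$ on $\partial U$, the function $v$ lies in $\Dcal$, and it is a test function for $(X',Y')$. By \eqref{eq:energy},
\[
 \capa(X',Y')\le d^NE(u)^n-d^{N-1}\int_{X_1}|\dd u|_G^n\,\dd m.
\]
The function equal to $3u$ on $X_1$ and to $1$ elsewhere is a test function for $(X,Y)$. So the last integral is at least $3^{-n}\capa(X,Y)$. Letting $E(u)^n$ decrease to $\capa(X,Y)$ proves \eqref{eq:onestep}.

Now let $k$ be arbitrary. If $(\sigma d)^k\capa(X,Y)\ge\eps_1$, the assertion holds with $C=1/\eps_1$. Otherwise apply \eqref{eq:onestep} successively to the intermediate images of $X'$ and $Y'$. These meet $\Jul$, and their capacities stay below $\eps_1$ because $\sigma d>1$. Fewer than $N$ steps remain, and they cost a factor at most $d^N$ by \eqref{eq:cap-pullback}.
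\end{proof}

\section{Equidistribution and statistical consequences}\label{sec:equi}

We show that $\Lop^k\varphi$ is almost constant on two large balls about any two Julia points. Theorem~\ref{thm:gap} bounds the length of the ring between these balls, and the energy contraction controls the variation across it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lip(\varphi)\le1$ and put
\[
 \psi=\Lop^k\varphi,\qquad\eps=\tfrac12\sigma^{k/n},\qquad\theta=\sigma^{1/(2n)}.
\]
By \eqref{eq:energy}, $E(\psi)^n\le Cd^{-k}$. For rational maps, \eqref{eq:sigma} gives $\theta\le1-c/d$ with $c$ absolute, since $N$ is absolute.

Call a domain \emph{fine} if every component of its preimage under $f^k$ has diameter at most $\eps$. Each component contains the same number of preimages of every point of the domain. So the oscillation of $\psi$ on a fine domain is at most $\eps$.

Let $x,y\in\Jul$ be distinct. There is a M\"obius coordinate $z$ with $|z(\cdot)|=\dist(\cdot,x)/\dist(\cdot,y)$. Put $X_t=\{|z|<e^t\}$ and $Y_t=\{|z|>e^t\}$, and let
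\[
 a=\sup\{t:X_t\text{ is fine}\},\qquad b=\inf\{t:Y_t\text{ is fine}\}.
\]
Both numbers are finite, since the fibers of $f^k$ are finite. We have
\begin{equation}\label{eq:fine}
 |\psi-\psi(x)|\le\eps\ \text{ on }X_a,\qquad|\psi-\psi(y)|\le\eps\ \text{ on }Y_b.
\end{equation}
Suppose that $b-a>3$. The preimages of $X_{a+1}$ and $Y_{b-1}$ have components of diameter greater than $\eps$. Applying \eqref{eq:loewner}, Theorem~\ref{thm:gap} and \eqref{eq:ring} to these components gives
\[
 c\big(\log(1/\eps)\big)^{1-n}\le C(\sigma d)^k(b-a-2)^{1-n}.
\]
Thus in all cases
\begin{equation}\label{eq:T}
 b-a\le T:=C_1(\sigma d)^{k/(n-1)}\log(1/\eps),
\end{equation}
where we take $C_1\ge5$. Moreover,
\begin{equation}\label{eq:TE}
 T^{1-1/n}E(\psi)\le C\sigma^{k/n}\big(\log(1/\eps)\big)^{1-1/n}\le C\theta^k.
\end{equation}

If $\Delta=|\psi(x)-\psi(y)|-2\eps$ is positive, then by \eqref{eq:fine} a truncation of an affine function of $\psi$ is a test function for $(X_a,Y_{a+T})$. Its energy is at most $E(\psi)/\Delta$. By \eqref{eq:ring} and \eqref{eq:TE}, $\Delta\le C\theta^k$. Hence $|\psi(x)-\psi(y)|\le C\theta^k$ for all $x,y\in\Jul$. Since $\mu(\psi)=\mu(\varphi)$, integration in $x$ proves \eqref{eq:main-J}.

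To prove \eqref{eq:main-m}, suppose first that there are $x,y\in\Jul$ with $\dist(x,y)\ge\eps$. By \eqref{eq:T}, either $a\ge-T$ or $b\le0$. So $X_a$ or $Y_b$ contains a ball $B$ of radius $\rho=\eps e^{-T}/2$. By \eqref{eq:fine} and \eqref{eq:main-J}, the mean $\psi_B$ is within $C\theta^k$ of $\mu(\varphi)$. The Poincar\'e inequality on the dyadic rings about $B$, summed with H\"older's inequality, gives
\[
 |m(\psi)-\psi_B|\le C\big(\log(1/\rho)\big)^{1-1/n}E(\psi).
\]
Since $\log(1/\rho)\le2T$, the estimate follows from \eqref{eq:TE}.

Suppose instead that $\Jul\subset B(x,\eps)$ for some $x\in\Jul$. Put
\[
 \gamma=\inf\{E(v):v\in\Dcal,\ v|_{\Jul}=0,\ m(v)=1\}.
\]
Then $\gamma>0$, by \eqref{eq:telescope} with $k=0$. Choose such a $v$ with $E(v)\le2\gamma$. Let $\chi$ be a cutoff equal to one on $B(x,\eps)$ and supported in $B(x,2\eps)$, with $|\dd\chi|\le C/\eps$. The function $u=|1+\chi(v-1)|$ vanishes on $\Jul$ and equals one outside $B(x,2\eps)$. The Poincar\'e inequality gives $E(u)\le C\gamma/\eps$. Since $\Lop^ku$ also vanishes on $\Jul$,
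\[
 \gamma\,m(\Lop^ku)\le E(\Lop^ku)\le Cd^{-k/n}\gamma/\eps.
\]
Now $|\varphi-\varphi(x)|\le2\eps+2u$ everywhere, and $|\mu(\varphi)-\varphi(x)|\le\eps$. Therefore
\[
 |m(\psi)-\mu(\varphi)|\le3\eps+Cd^{-k/n}/\eps\le C\sigma^{k/n},
\]
because $\sigma^{-2}\le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
Assume that $\mu(\varphi)=0$. The correlation in \eqref{eq:mixing} equals $\int\psi\,\Lop^k\varphi\,\dd\mu$, so that estimate follows from \eqref{eq:main-J}.

For \eqref{eq:deviation} we use Gordin's decomposition, as in \cite[Section 5.3]{FK26}. By \eqref{eq:main-J}, the functions $\chi=\sum_{j\ge1}\Lop^j\varphi$ and $v=\varphi+\chi-\chi\circ f$ are bounded by $C$ on $\Jul$, and $\Lop v=0$. Thus the $v\circ f^j$ are bounded reverse martingale differences, and their sum differs from the Birkhoff sum of $\varphi$ by at most $2C$. If $kt\ge4C$, the Azuma--Hoeffding inequality gives \eqref{eq:deviation}. If $t>2$ the event is empty. In the remaining case $kt^2\le8C$, and the right side is at least one for small $c$.
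\end{proof}

\section{Periodic points}\label{sec:periodic}

The iterate $f^k$ of a rational map has at most $k(2d-2)$ critical values. We use this fact alone to compare its fixed points with the pullback of area. In this section all constants are absolute.

\begin{proposition}\label{prop:fixed}
Let $F$ be a rational map of degree $D\ge2$ with at most $N$ critical values. Then
\[
 \Big|\sum_{F(z)=z}\varphi(z)-\int\varphi\,\dd(F^*m)\Big|\le C(N^2+\log D)\norm{\varphi}_{C^2},\qquad\varphi\in C^2(S^2).
\]
\end{proposition}

The difficulty is that $F$ may be extremely close to the identity on a large region. We isolate that region with a cutoff and bound the number of fixed points in it by a flux.

\subsection{The region where the map is near the identity}

By a partition of unity and rotations, assume that $\varphi$ is supported in the unit disk $\D$. Let $V\subset\C$ consist of $0$ and the finite points among the critical values of $F$ and $F(\infty)$. Both sides of the estimate are continuous in $F$. After postcomposing with a generic M\"obius map near the identity, we may assume that $F$ fixes no point of $V\cup\{\infty\}$. Using Euclidean distances and integrals, put
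\[
 v(z)=F(z)-z,\qquad\delta(z)=\dist(z,V),\qquad w=\log|v|-\log\delta,
\]
\[
 B_z=B\big(z,\delta(z)/40\big),\qquad s(z)=\delta(z)^{-1}\sup_{B_z}|v|.
\]
The function $w$ is subharmonic away from $V$ and the poles of $F$, since $-\log\delta$ is a maximum of harmonic functions there.

Call $z\in\C\setminus V$ \emph{regular} if $|v(z)|\le\delta(z)/10$ and $|F'(z)|\le2$. By Cauchy's estimate, $z$ is regular if $s(z)\le1/40$. At a regular point, the inverse branch sending $F(z)$ to $z$ is holomorphic and univalent on $B(F(z),0.9\,\delta(z))$. By Koebe's theorem its image contains $4B_z$. Hence
\begin{equation}\label{eq:koebe}
 |v|\le2\delta(z)\quad\text{on }4B_z.
\end{equation}
This has two consequences. First, local compactness of subharmonic functions in $W^{1,1}$ gives
\begin{equation}\label{eq:local}
 \int_{B_z}\big(|w|+\delta(z)|\nabla w|\big)\le C(\eps)\,\delta(z)^2
 \qquad\text{if $z$ is regular and }s(z)\ge\eps.
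\end{equation}
Second, if $s(z)\le1/40$, the three circles theorem gives $s\le Cs(z)^c$ on $B_z$. By iteration, smallness of $s$ propagates over any fixed distance in the metric $|\dd z|/\delta$.

\begin{lemma}\label{lem:cutoff}
There are an absolute $\eps>0$ and a Lipschitz function $\eta\colon\C\to[0,1]$, with compact support in $\{s\le1/40\}\subset\C\setminus V$, such that:
\begin{enumerate}
\item $\eta=1$ on $Z=\{s\le\eps\}$, and $|\nabla\eta|\le C/\delta$;
\item the set $\{0<\eta<1\}$ is covered by $CN^2$ disks $B_z$ centered in that set.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z$ is compact in $\C\setminus V$, since $F$ fixes no point of $V\cup\{\infty\}$. For $a\in V$, let $0=r_0<r_1<\dots<r_l$ be the distances from $a$ to the points of $V$, and put $r_{l+1}=\infty$. We use two kinds of bump functions.

For $1\le i\le l$, the points $z\in Z$ with $r_i/10\le|z-a|=\delta(z)\le10r_i$ are covered by a bounded number of disks $B_z$ with $z\in Z$. For each such disk, take a bump equal to one on $B_z$ and supported in $2B_z$. If $\eps$ is small, propagation gives $s\le1/40$ on its support.

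For $0\le i\le l$, suppose that $Z$ meets $\{10r_i\le|z-a|\le r_{i+1}/10\}$. Let $\rho_1,\rho_2$ be the least and greatest values of $|z-a|$ on the intersection. Take a radial bump equal to one on $\{\rho_1\le|z-a|\le\rho_2\}$ and supported in $\{\rho_1/2\le|z-a|\le2\rho_2\}$. We check that $s\le1/40$ on its support.

Let $\gamma_1,\gamma_2$ be the circles about $a$ of radii $t_1=\rho_1/3$ and $t_2=3\rho_2$. On and between them, $|z-a|/2\le\delta(z)\le|z-a|$. If $\eps$ is small, propagation gives $|v|\le|z-a|/200$ near both circles. The annulus $A=\{r_i<|z-a|<r_{i+1}\}$ misses $V$, and each $F(\gamma_j)$ is a Jordan curve winding once around $A$. So the component $U$ of $F^{-1}A$ containing $\gamma_1$ is mapped conformally onto $A$. The part of $U$ outside $\gamma_1$ is an annulus whose image contains $\{1.1\,t_1<|z-a|<r_{i+1}\}$. Its modulus therefore exceeds that of the annulus between $\gamma_1$ and $\gamma_2$. It follows that $U$ meets $\gamma_2$, and hence contains it. Both circles are essential in $U$, so $U$ contains the region between them. Thus $F$ has no pole in that region. The maximum principle for $v/(z-a)$ gives $|v|\le|z-a|/200$ there, and $s\le1/40$ on the support of the bump.

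Let $\eta$ be the maximum of all these bumps. There are at most $CN^2$ of them, and every point of $Z$ is accounted for by taking $a$ nearest to it. Each bump can be chosen with gradient at most $C/\delta$, and it takes values in $(0,1)$ only on one or two sets of bounded diameter in the metric $|\dd z|/\delta$. This gives (1) and (2).
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Put $h=\log|v|-\frac12\log(1+|F|^2)$. By the Poincar\'e--Lelong formula, the difference to be estimated is $\frac1{2\pi}\int h\,\Delta\varphi$. We split $h$ as $\eta w+(h-\eta w)$.

The measure $\Delta w$ is positive near the support of $\eta$. The disks in Lemma~\ref{lem:cutoff}(2) have regular centers outside $Z$, so \eqref{eq:local} applies to them. It gives $\int|\nabla\eta||\nabla w|\le CN^2$, and hence
\[
 \int\eta\,\Delta w=-\int\nabla\eta\cdot\nabla w\le CN^2.
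\]
Since $\delta\le1$ on $\D$, it also gives $\int_\D|w||\nabla\eta|\le CN^2$. Therefore
\[
 \int\eta w\,\Delta\varphi=\int\eta\varphi\,\Delta w+\int\varphi\,\nabla\eta\cdot\nabla w-\int w\,\nabla\eta\cdot\nabla\varphi
\]
is at most $CN^2\norm{\varphi}_{C^1}$ in absolute value.

On $\D$ we have $h=-\log^+(1/|v|)+O(1)$. Also $w\le0$ on the support of $\eta$. With $w^-=\max\{-w,0\}$, this gives
\[
 |h-\eta w|\le C+|\log\delta|+(1-\eta)w^-\qquad\text{on }\D.
\]
Clearly $\int_\D|\log\delta|\le CN$. It remains to integrate $w^-$ over $\D\setminus Z$, which we divide into three parts.

Where $|v|>\delta/10$, we have $w^-\le\log10$. The regular points of $\D\setminus Z$ can be covered by disks $B_z$ centered at such points, with the disks $\frac15B_z$ disjoint. By \eqref{eq:local} they contribute at most $C\sum\delta(z)^2\le C$. At all other points $|F'|>2$, so $|v'|\ge1$, and $w^-\le\log^+(1/|v|)$. Since $v$ has degree at most $D+1$, the area formula bounds their contribution by
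\[
 \pi\log D+\int_{\{|v|<1/D\}}\log\frac1{|v|}\,|v'|^2
 \le\pi\log D+(D+1)\int_{\{|y|<1/D\}}\log\frac1{|y|}\le C\log D.
\]
Thus $\int_\D|h-\eta w|\le C(N+\log D)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The first two averages in \eqref{eq:three} are covered by Theorem~\ref{thm:main}. For the third, assume that $\Lip(\varphi)\le1$ and $|\varphi|\le2$. Smoothing at scale $d^{-k/2}$ changes $\varphi$ by at most $Cd^{-k/2}$ and gives a function of $C^2$ norm at most $Cd^{k/2}$. Apply Proposition~\ref{prop:fixed} to this function and to $F=f^k$, with $N=k(2d-2)$. The second and third averages then differ by at most $Cd^2k^2d^{-k/2}$. This is at most $C_d(1-c/d)^k$ when $c\le1/2$.
\end{proof}

\section{Degeneration and compactness in moduli}\label{sec:moduli}

We return to general $n$. For fixed $k$, the measure $(f^k)^*m$ depends continuously on $f\in\Ucal$, by Lemma~\ref{lem:bubble}. So \eqref{eq:main-m} shows that $\mu_f$ is continuous in $f$. We also use the conformal barycenter of Douady and Earle \cite[Section 11]{DE86}: every non-atomic probability measure on $S^n$ has a M\"obius image whose Euclidean barycenter is zero.

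\subsection{Atomic limits}

As in \cite{DF14}, we postcompose with M\"obius maps to obtain nonconstant limits. We then follow the non-atomic mass from one coordinate to the next.

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Put $M_{0,j}=\mathrm{id}$. Inductively choose orientation-preserving M\"obius maps $M_{i+1,j}$ such that the image of $m$ under
\[
 f_{i,j}=M_{i+1,j}\circ f_j\circ M_{i,j}^{-1}
\]
has barycenter zero. Pass to a diagonal subsequence in $j$ along which Lemma~\ref{lem:bubble} applies for each $i$, and $(M_{i,j})_*\mu_{f_j}\rightharpoonup\nu_i$. The limit $g_i$ of $f_{i,j}$ is nonconstant, since a point mass has nonzero barycenter. Let $e_i\le d$ be its degree. The balance relation and \eqref{eq:bubble} give
\[
 d\,\nu_i=g_i^*\nu_{i+1}+\sum_hd_{i,h}\delta_h.
\]
If $c_i$ is the mass of the non-atomic part of $\nu_i$, it follows that $c_i=(e_i/d)\,c_{i+1}$. Suppose that $c_0>0$. Then $c_0\le c_i\le1$ for all $i$, and so $e_i=d$ for all $i\ge i_0$.

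After a further extraction, each sequence $M_{i',j}M_{i,j}^{-1}$ either converges in the M\"obius group or leaves every compact set. In the first case write $i\sim i'$. In the second case the sequence converges to a constant $p_{i'i}$, locally uniformly off the point $p_{ii'}$. We claim that
\begin{equation}\label{eq:masses}
 \sum_{i\in I}c_i\le1\qquad\text{for every finite set $I$ of pairwise inequivalent indices}.
\end{equation}
Given $\eps>0$, choose for each $i\in I$ an open set $O_i$ with $\nu_i(O_i)\ge c_i-\eps$ whose closure misses the points $p_{ii'}$, $i'\in I\setminus\{i\}$. For large $j$ the sets $M_{i,j}^{-1}O_i$ are pairwise disjoint, and their $\mu_{f_j}$-measures are at least $c_i-2\eps$. This proves \eqref{eq:masses}.

There are thus finitely many equivalence classes, and we can find $i_0\le a<b$ with $a\sim b$. For $i\ge i_0$ the maps $f_{i,j}$ converge uniformly, because $e_i=d$. Hence $M_{a,j}f_j^{b-a}M_{a,j}^{-1}$ converges uniformly to a map in $\Ucal(n,K,d^{b-a})$. By continuity, $\nu_a$ is the equilibrium measure of that map, so $c_a=1$. Now \eqref{eq:masses} shows that every index is equivalent to $a$. In particular $c_0=c_1=1$, so $e_0=d$, and $M_{1,j}$ converges. Then $f_j=M_{1,j}^{-1}f_{0,j}$ converges uniformly, a contradiction.
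\end{proof}

\subsection{Properness}

With Theorem~\ref{thm:atomic} available, the argument of \cite[Section 6]{FK26} extends to all dimensions. We use two of its results, which hold on $S^n$ for every $n$. Put
\[
 \norm{\tau}_*=\sup\{|\tau(u)|:u\in\Dcal,\ E_0(u)\le1\}.
\]
By \cite[Lemma 6.1]{FK26}, $|A_f-A_g|\le2\norm{\mu_f-\mu_g}_*$. By \cite[Proposition 6.5]{FK26}, $A_{f_j}\to\infty$ if $\mu_{f_j}$ converges to a measure with an atom of mass strictly between zero and one.

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Both $E_0$ and the equilibrium measure are natural under M\"obius maps, so $A_f$ is defined on $\mathcal M$. To prove continuity, let $f_j\to f$ in $\Ucal$ and fix $k$. The maps $f_j^k$ are equicontinuous. Gehring's lemma, applied on balls of a fixed radius, bounds their Jacobians in $L^p(m)$ for some $p=p(n,K)>1$. By Lemma~\ref{lem:bubble} these Jacobians converge weakly to that of $f^k$. The embedding $W^{1,n}\subset L^{p/(p-1)}$ is compact, so
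\[
 \norm{(f_j^k)^*m-(f^k)^*m}_*\longrightarrow0.
\]
The bound on the Jacobians for $k=1$ makes \eqref{eq:telescope} uniform in $j$. Hence $\limsup_j\norm{\mu_{f_j}-\mu_f}_*\le C'd^{-k/n}$, with $C'$ independent of $k$. Letting $k\to\infty$ gives $A_{f_j}\to A_f$.

Fix $L>0$. Let $\mathcal N$ be the set of $f\in\Ucal$ such that $A_f\le L$ and $\mu_f$ has barycenter zero. It is closed in $\Ucal$, and its image in $\mathcal M$ is the sublevel set $\{A_f\le L\}$. Suppose that a sequence in $\mathcal N$ has no convergent subsequence. By Theorem~\ref{thm:atomic}, its equilibrium measures subconverge to a purely atomic measure. This measure has barycenter zero, so it has an atom of mass strictly between zero and one. Then $A_f$ is unbounded along the sequence, which is impossible. So $\mathcal N$ is compact, and so is its image. The remaining assertions follow from continuity and compactness of the sublevel sets.
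\end{proof}

\section{Examples and the limits of uniformity}\label{sec:examples}

\subsection{The dependence of the rate on the degree}

For $d\ge3$ and small $t>0$, consider the degree $d$ maps
\[
 f_t(z)=z^{d-2}\,\frac{(z-t)(1-2tz)}{(z-2t)(1-tz)}.
\]
They commute with $z\mapsto1/z$, and as $t\downarrow0$ they converge to $z^{d-2}$ off $\{0,\infty\}$. By Lemma~\ref{lem:bubble} and this symmetry, $\Lop_t\varphi\to Q\varphi$ uniformly, where
\[
 Q\varphi(y)=\frac1d\Big(\varphi(0)+\varphi(\infty)+\sum_{z^{d-2}=y}\varphi(z)\Big).
\]
The adjoint of $Q$ contracts the total variation distance between probabilities by the factor $1-2/d$. Its unique stationary probability is $\frac12(\delta_0+\delta_\infty)$, so $\mu_{f_t}$ converges to that measure. Since $Q\varphi(0)-Q\varphi(\infty)=(1-2/d)(\varphi(0)-\varphi(\infty))$, for each fixed $k$ we obtain
\[
 \lim_{t\downarrow0}\norm{\Lop_t^k\varphi-\mu_{f_t}(\varphi)}_{L^1(\mu_{f_t})}
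 =\frac12\Big(1-\frac2d\Big)^k|\varphi(0)-\varphi(\infty)|.
\]
Hence neither \eqref{eq:main-J} nor \eqref{eq:mixing} can hold on all of $\Rat_d$ with $\theta<1-2/d$. For $d\ge5$ this threshold is larger than the ratio $d^{-1/2}$ that governs Sobolev observables for each individual map.

\subsection{Bounded observables of finite energy}

The Lipschitz constant in Theorem~\ref{thm:main} cannot be replaced by $\norm{\varphi}_\infty+E_0(\varphi)$. The proof of \cite[Theorem 1.4]{FK26} provides quadratic maps $f$ and smooth functions $0\le u\le1$ of arbitrarily small energy with $\norm{u-\mu(u)}_{L^1(\mu)}\ge1/4$. Given $k$, choose such a pair with $E_0(u)\le2^{-k/2}$. Then $\varphi=u\circ f^k$ has supremum norm and energy at most one, while $\Lop^k\varphi=u$. So for this class of observables there is no uniform decay at any rate.

\end{document}
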